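\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\varepsilon}
\newcommand{\cg}{c_\Gamma}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\mir}{({\rm mirror})}
\allowdisplaybreaks[1]

\begin{document}
\title{Quark-loop corrections to the twist-2 light-cone distribution amplitudes
of S-wave and P-wave $B_c$ mesons at two loops and to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twist-2 light-cone distribution amplitudes (LCDAs) of the $B_c$ mesons factorize into
NRQCD matrix elements and short-distance distributions, which are known at the
next-to-leading order (NLO) in $\alpha_s$. In this paper, we go beyond this order for all
ten LCDAs of the S-wave and P-wave states, for arbitrary quark masses and at leading order
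in the velocity. We obtain the complete quark-loop part of the two-loop correction,
including massive charm and bottom loops. For $n_l$ massless flavors, we also obtain the
terms $\alpha_s^n n_l^{n-1}$ for every $n$ in closed form. The leading infrared renormalon of
the normalized S-wave LCDAs is shown to cancel against the ambiguities of the pole masses and
of the relativistic correction. The two-loop terms without a quark loop are not calculated.
\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ mesons are non-relativistic bound states of two different heavy flavors, and two
factorization methods apply to their hard exclusive production. Collinear factorization
\cite{LB,ER} expresses the amplitude through light-cone distribution amplitudes (LCDAs), and
sums the large logarithms by the Efremov-Radyushkin-Brodsky-Lepage (ERBL) equation.
Non-relativistic QCD (NRQCD) \cite{BBL} separates the quark masses from the lower scales of
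the bound state. The two methods can be combined, because an LCDA is itself a sum of NRQCD
matrix elements multiplied by calculable distributions in the momentum fraction $x$.

These distributions were calculated at the next-to-leading order (NLO) in $\alpha_s$ for
$\eta_c$ and $J/\psi$ in \cite{MaSi}, for the pseudoscalar $B_c$ in \cite{BF}, and for the
S-wave and P-wave quarkonia in \cite{WY}. Xu and Yang \cite{XY} obtained all ten twist-2
LCDAs of the S-wave and P-wave $B_c$ mesons at this order. The tree-level corrections of
relative order $v^2$ for the S-waves, where $v$ is the quark velocity, were added in
\cite{WXYZ}. To our knowledge, no $x$-dependent coefficient has been calculated beyond NLO.

Much more is known about the normalizations of the LCDAs, i.e.\ the decay constants. The
matching coefficients of the local currents are available at two loops \cite{CM,KOPS,OV} and at
three loops \cite{Egner}. For S-wave quarkonia they are also known to all orders in the limit
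of many light flavors, where the renormalons have been analyzed \cite{BC,BodC}. In the same
limit, the ERBL kernel was found in \cite{GK,Mik}. For heavy-light mesons, bubble chains in the
matching of the LCDA onto heavy-quark effective theory were studied in \cite{GHWZ}; the
coefficient there is proportional to a delta function. None of these results determines the
shape of a $B_c$ LCDA beyond NLO.

In this paper, we calculate two classes of higher-order corrections to all ten LCDAs, for
arbitrary $m_b$ and $m_c$. The first is the complete set of two-loop diagrams with a closed
quark loop, massless or massive. The second is the set of terms $\alpha_s^nn_l^{n-1}$ for all
$n$, with $n_l$ the number of massless flavors. The calculation can be done analytically
because, at fixed $x$, the exchanged gluon can be kept space-like and the loop reduces to one
integral over its virtuality. It also turns out that the ten LCDAs are built from only four
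kernels.

In section \ref{sect:def}, we define the LCDAs and express them through the four kernels. In
section \ref{sect:calc}, we calculate and renormalize the kernels, present the results with
their checks, and discuss the inverse moments and the leading renormalon. Section
\ref{sect:sum} contains the summary.

\section{The LCDAs and their NRQCD factorization\label{sect:def}}

\subsection{Notations}

Let $n$ be a light-like vector, and write $a^+=n\cdot a$ and $\bar x=1-x$. The masses $m_b$ and
$m_c$ are pole masses, and
\begin{equation}
M=m_b+m_c\,,\qquad x_0=\frac{m_b}{M}\,,\qquad h=2x_0\bar x_0\,,\qquad \eta=1-2x_0\,.
\end{equation}
The symbol $\mir$ denotes the preceding expression with $x\leftrightarrow\bar x$,
$x_0\leftrightarrow\bar x_0$ and $m_b\leftrightarrow m_c$.

We work in $d=4-2\ve$ dimensions, of which $d_\perp=2-2\ve$ are transverse. Products of
transverse vectors are Euclidean. If $\hat e_i$ are the transverse unit vectors, we set
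$\gamma_i=\slashed{\hat e}_i$, so that $\{\gamma_i,\gamma_j\}=-2\delta_{ij}$ and
$\slashed\kappa=\kappa^i\gamma_i$ for a transverse vector $\kappa$. Repeated transverse indices
are summed.

\subsection{Definitions of the LCDAs}

We follow the definitions of \cite{XY}. With $[\omega n,0]$ the light-like Wilson line, the
twist-2 operators are
\begin{equation}
Q[\Gamma](x)=\int\frac{d\omega}{2\pi}\,e^{-i\omega xP^+}\,
\bar b(\omega n)[\omega n,0]\,\hG\, c(0)\,,\qquad \hG\equiv\slashed n\Gamma\,.
\end{equation}
They are renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$. For a meson of
momentum $P$, mass $m_H$ and polarization $\epsilon^*$, we write
\begin{equation}
\langle H|Q[\Gamma](x)|0\rangle=f_H\,{\cal T}_H\,\hat\phi_H(x;\mu)\,,
\end{equation}
with the ten cases listed in Table \ref{tab:def}. The normalization is $\int dx\,\hat\phi_H=1$,
except for the $^3P_2$ state, for which $\int dx\,(2x-1)\hat\phi_H=1$.

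At leading order in $v$, each $f_H\hat\phi_H$ is proportional to a single S-wave or P-wave NRQCD
matrix element. We divide it out by defining
\begin{equation}
\Phi_H(x;\mu)=\frac{f_H}{f_H^{(0)}}\,\hat\phi_H(x;\mu)\,,
\end{equation}
where $f_H^{(0)}$ is the tree-level decay constant given in \cite{XY}. Thus $\Phi_H$ is a pure
short-distance quantity. The LCDAs of the physical axial-vector mesons are linear combinations
of the $^1P_1$ and $^3P_1$ entries.

\begin{table}[t]
\caption{The ten LCDAs in terms of the four kernels. The value of $\cg$, defined in
(\ref{eq:c}), is given at $d=4$. The factors $1/\eta$ only reflect $f_H^{(0)}\propto\eta$.}
\label{tab:def}
\begin{ruledtabular}
\begin{tabular}{cccccl}
$H$ & state & $\Gamma$ & ${\cal T}_H$ & $\cg$ & $\Phi_H$\\ \hline
$P$ & $^1S_0$ & $\gamma_5$ & $-i$ & $2$ & $K_0$\\
$V_\parallel$ & $^3S_1$ & $1$ & $-im_H\epsilon^{*+}/P^+$ & $-2$ & $K_0$\\
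$V_\perp$ & $^3S_1$ & $\gamma_\perp^\alpha$ & $-i\epsilon_\perp^{*\alpha}$ & $0$ & $K_0$\\
$1A_\parallel$ & $^1P_1$ & $\gamma_5$ & $-im_H\epsilon^{*+}/P^+$ & $2$ & $K_0+hK_1/\eta$\\
$1A_\perp$ & $^1P_1$ & $\gamma_\perp^\alpha\gamma_5$ & $-i\epsilon_\perp^{*\alpha}$ & $0$ & $K_0+K_+$\\
$S$ & $^3P_0$ & $1$ & $1$ & $-2$ & $K_0+(hK_1+2K_-)/(3\eta)$\\
$3A_\parallel$ & $^3P_1$ & $\gamma_5$ & $-im_H\epsilon^{*+}/P^+$ & $2$ & $K_0+K_+$\\
$3A_\perp$ & $^3P_1$ & $\gamma_\perp^\alpha\gamma_5$ & $-i\epsilon_\perp^{*\alpha}$ & $0$ & $K_0+(hK_1+K_-)/(2\eta)$\\
$T_\parallel$ & $^3P_2$ & $1$ & $m_H^2\epsilon^{*++}/(P^+)^2$ & $-2$ & $(K_1-K_-/h)/2$\\
$T_\perp$ & $^3P_2$ & $\gamma_\perp^\alpha$ & $m_H\epsilon^{*+\alpha_\perp}/P^+$ & $0$ & $(K_1-K_-/h)/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Matching in terms of four kernels}

For the matching we take an on-shell color-singlet pair $b(p_b)\bar c(p_c)$, with three-momenta
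$\pm{\bf q}$ in its rest frame. Let $y=p_b^+/P^+$, let $q_\perp$ be the transverse momentum of
the $b$ quark, and define
\begin{equation}
S_\pm=\slashed q_\perp\hG\pm\hG\slashed q_\perp\,.
\end{equation}
We shall find that, through first order in ${\bf q}$ and up to the color factor, the
short-distance part of the matrix element has the form
\begin{equation}\label{eq:form}
P^+\langle b\bar c|Q[\Gamma](x)|0\rangle_{\rm hard}
=\big[K_0+(y-x_0)K_1\big]\,\bar u_b\hG v_c+\frac{1}{2hM}\sum_\pm K_\pm\,\bar u_bS_\pm v_c\,.
\end{equation}
At tree level, $K_0^{(0)}=\delta(x-x_0)$, $K_1^{(0)}=-\delta'(x-x_0)$ and $K_\pm^{(0)}=0$.

The renormalized kernels are finite, so the projection onto the meson states can be done in
four dimensions. Choose $\slashed n=\gamma^0+\gamma^3$, so that $y-x_0=q_z/M$. To first order,
$\bar u_b$ and $v_c$ are the spinors at rest multiplied by $1+\slashed q/(2m_b)$ and
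$1+\slashed q/(2m_c)$, where $q=(0,{\bf q})$. Between Pauli spinors, (\ref{eq:form}) then becomes
\begin{subequations}\label{eq:pauli}
\begin{align}
\Gamma=1:\quad& K_0\sigma_z+\frac{1}{hM}\Big[hK_1q_z\sigma_z+\eta K_0\,{\bf q}\cdot{\boldsymbol\sigma}
+K_-\,q_\perp\cdot\sigma_\perp\Big]\,,\\
\Gamma=\gamma_5:\quad& K_0+\frac{1}{hM}\Big[(hK_1+\eta K_0)q_z
+i(K_0+K_+)({\boldsymbol\sigma}\times{\bf q})_z\Big]\,,\\
\Gamma=\gamma_\perp^\alpha:\quad& K_0\sigma_\alpha+\frac{1}{hM}\Big[hK_1q_z\sigma_\alpha
+\eta K_0(q_z\sigma_\alpha-q_\alpha\sigma_z)-K_-q_\alpha\sigma_z
+i(K_0+K_+)({\bf q}\times\hat{\bf z})_\alpha\Big]\,.
\end{align}
\end{subequations}
The case $\gamma_\perp^\alpha\gamma_5$ follows from the last line by a rotation of the index
$\alpha$ through $90^\circ$, up to a phase.

The terms without ${\bf q}$ give the S-waves, and the terms linear in ${\bf q}$ without a Pauli
matrix give $^1P_1$. The trace, the antisymmetric part and the symmetric traceless part of
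$q_i\sigma_j$ give $^3P_0$, $^3P_1$ and $^3P_2$. After normalizing to the tree-level decay
constants, we obtain the last column of Table \ref{tab:def}.

\section{The calculation of the LCDAs beyond NLO\label{sect:calc}}

\subsection{The diagrams with a dressed gluon}

The operator $Q[\Gamma]$ changes flavor and cannot be attached to a closed quark loop. Hence
every two-loop diagram with a quark loop is a one-loop diagram with a vacuum polarization
inserted. Similarly, the terms $\alpha_s^nn_l^{n-1}$ come from chains of $n-1$ massless
insertions. The $k^\mu k^\nu$ part of the insertions cancels in the sum of diagrams by the
abelian Ward identity. It is therefore enough to multiply the Feynman-gauge propagator by
\begin{equation}
G(t)=(\mu^2/t)^{u-\ve}\,,\qquad t=-k^2-i0\,,
\end{equation}
with a complex parameter $u$. The ordinary one-loop case is $u=\ve$.

We use boost invariance to set $P^+=1$. In units of $\alpha_sC_F/(4\pi)$, the vertex diagram,
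the two Wilson-line diagrams and the wave-function factors give
\begin{align}\label{eq:start}
&\int[dk]\frac{G}{k^2}\Bigg\{\frac{\bar u_b(2p_b^\mu+\gamma^\mu\slashed k)\hG
(\slashed k\gamma_\mu-2p_{c\mu})v_c}{D_bD_c}\,\delta(x-y-k^+)\nn\\
&\qquad-\frac{2}{k^+}\left(\frac{y+k^+}{D_b}-\frac{\bar y-k^+}{D_c}\right)\bar u_b\hG v_c
\big[\delta(x-y-k^+)-\delta(x-y)\big]\Bigg\}\nn\\
&\qquad+\frac{\delta Z_b+\delta Z_c}{2}\,\bar u_b\hG v_c\,\delta(x-y)\,.
\end{align}
Here $D_b=k^2+2k\cdot p_b$, $D_c=k^2-2k\cdot p_c$ and
$[dk]=(\mu^2e^{\gamma_E})^\ve d^dk/(i\pi^{d/2})$.

In the same units, one Feynman parameter gives the quark self-energy
\begin{equation}
\Sigma(p)=\frac{e^{\gamma_E\ve}\mu^{2u}\,\Gamma(u)}{\Gamma(1+u-\ve)}\int_0^1d\alpha\,
\alpha^{u-\ve}\,\frac{d\,m_Q-d_\perp\alpha\,\slashed p}{[\bar\alpha(m_Q^2-\alpha p^2)]^u}\,.
\end{equation}
Its value and its derivative at $\slashed p=m_Q$ yield the known results \cite{BB,BG}
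\begin{equation}\label{eq:Z}
\frac{\delta m_Q}{m_Q}=\frac{2(3-2\ve)(1-u)}{u}\,\cG_Q\,,\qquad
\delta Z_Q=-(1+u-\ve)\frac{\delta m_Q}{m_Q}\,,
\end{equation}
where
\begin{equation}
\cG_Q=e^{\gamma_E\ve}\left(\frac{\mu^2}{m_Q^2}\right)^u\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(3-u-\ve)}\,.
\end{equation}

\subsection{The spin structures and the schemes for $\gamma_5$}

The only scheme-dependent input is the number $\cg$ in
\begin{equation}\label{eq:c}
\gamma^\rho\hG\gamma_\rho=-\gamma_i\hG\gamma_i=\cg\hG\,.
\end{equation}
For $\Gamma=1,\gamma_5,\gamma_\perp^\alpha,\gamma_\perp^\alpha\gamma_5$, it equals
$2-d,\ d-2,\ d-4,\ 4-d$ with an anticommuting $\gamma_5$ (NDR). In the 't Hooft-Veltman (HV)
scheme it equals $2-d,\ 6-d,\ d-4,\ d-4$. Anticommuting $\gamma^\rho$ past $\slashed q_\perp$
gives, in both schemes,
\begin{equation}\label{eq:cpm}
\gamma_iS_\pm\gamma_i=(\cg\mp2)S_\pm\,.
\end{equation}

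As in light-cone perturbation theory \cite{LB}, we decompose the metric tensor of the vertex
diagram with the vectors $e_i=\hat e_i+nk^i/k^+$, which are orthogonal to $n$ and $k$:
\begin{equation}\label{eq:metric}
g^{\mu\nu}=-e_i^\mu e_i^\nu+\frac{n^\mu k^\nu+k^\mu n^\nu}{k^+}-\frac{k^2n^\mu n^\nu}{(k^+)^2}\,.
\end{equation}
Contraction with $n$ turns the quark and antiquark vertices into $2x$ and $-2\bar x$.
Contraction with $k$ turns them into $D_b$ and $D_c$. The second term of (\ref{eq:metric})
therefore cancels the Wilson-line terms proportional to $\delta(x-y-k^+)$.

For the first term of (\ref{eq:metric}), define
\begin{equation}
\kappa_b=k_\perp-\frac{k^+}{y}q_\perp\,,\qquad \kappa_c=k_\perp+\frac{k^+}{\bar y}q_\perp\,,\qquad
M_b=\frac{m_b}{y}\,,\qquad M_c=\frac{m_c}{\bar y}\,.
\end{equation}
Up to a multiple of $n$, which drops out next to $\hG$, we have $k=k^+p_b/y+\kappa_b^je_j$. It
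follows that $p_b\cdot e_i=y\kappa_b^i/k^+$, and the same relations hold for the antiquark. By
the Dirac equation, the two vertices contracted with $e_i$ become
\begin{equation}
A^i=\frac{2x}{k^+}\kappa_b^i+\gamma_i\slashed\kappa_b-k^+M_b\gamma_i\,,\qquad
B^i=-\frac{2\bar x}{k^+}\kappa_c^i+\slashed\kappa_c\gamma_i+k^+M_c\gamma_i\,.
\end{equation}
The part of (\ref{eq:start}) proportional to $\delta(x-y-k^+)$ is thus
\begin{equation}\label{eq:R0}
{\cal R}=-\int[dk]\,\frac{G\,\delta(x-y-k^+)}{k^2D_bD_c}\,
\bar u_b\left[A^i\hG B^i-\frac{4x\bar x\,k^2}{(k^+)^2}\hG\right]v_c\,.
\end{equation}

\subsection{The hard region}

Take $0<x<y$, and put $z=y-x$ and $r=x/y$. In the complex plane of the minus component of $k$,
the zero of $D_b$ lies below the real axis. The zero of $D_c$ and the whole cut of $G/k^2$ lie
above it. We close the contour below, so the form of $G$ plays no role in this step. For $x$
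outside $[0,1]$, all singularities lie on one side and ${\cal R}$ vanishes.

The denominators can be written as
\begin{equation}
D_b=\frac{y}{k^+}\Big[\frac xy k^2+\kappa_b^2+(k^+M_b)^2\Big]\,,\qquad
D_c=-\frac{\bar y}{k^+}\Big[\frac{\bar x}{\bar y}k^2+\kappa_c^2+(k^+M_c)^2\Big]\,.
\end{equation}
At $D_b=0$ we therefore have $\kappa_b^2=r(t-t_0)$ with $t_0=z^2M_b^2/r$, and
\begin{equation}
{\cal D}\equiv-yD_c=t+2\kappa_b\cdot q_\perp-z\left[\frac{q_\perp^2}{y\bar y}+y\bar y(M_c^2-M_b^2)\right].
\end{equation}
Using $t$ as the integration variable, we find
\begin{equation}\label{eq:R}
{\cal R}=\frac{(\mu^2e^{\gamma_E})^\ve}{\Gamma(1-\ve)}\int_{t_0}^\infty\frac{dt}{t}\,
\frac{G(t)}{(\kappa_b^2)^{\ve}}
\left\langle\frac{\bar u_b\big[A^i\hG B^i+4x\bar x\,t\,\hG/z^2\big]v_c}{\cal D}\right\rangle,
\end{equation}
where $\langle\cdots\rangle$ is the average over the directions of $\kappa_b$. This is a
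distribution in the gluon virtuality in the sense of \cite{Neubert}, and it is still exact in
${\bf q}$.

By the threshold expansion \cite{BS}, the short-distance coefficients are given by the hard
region. That is, we expand (\ref{eq:R}) in ${\bf q}$ under the integral, and define the
singularities at $z=0$ by analytic continuation in $u$. To first order,
\begin{equation}
M_c-M_b=\frac{2M(y-x_0)}{h}\,,\qquad
\frac1{\cal D}=\frac1t+\frac{2zM^2(y-x_0)-2\kappa_b\cdot q_\perp}{t^2}\,.
\end{equation}
Let $I_n$ denote the integral (\ref{eq:R}) with $\langle\cdots\rangle$ replaced by $t^{1-n}$.
It is a Beta function, and
\begin{equation}\label{eq:I}
rI_1=\frac{1+u-\ve}{u}\,\cN\,,\qquad z^2M_b^2I_2=\cN\,,\qquad z^4M_b^4I_3=(1+u)\,rw\,\cN\,,
\end{equation}
with
\begin{equation}
\cN=e^{\gamma_E\ve}\frac{\Gamma(1+u)}{\Gamma(2+u-\ve)}\left(\frac{\mu^2}{z^2M_b^2}\right)^u r^{1+u-\ve}\,,
\qquad w=\frac{1}{2+u-\ve}\,.
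\end{equation}

We split $A^i\hG B^i$ into terms with an even and with an odd number of transverse Dirac matrices
around $\hG$. In the even terms, a single power of $q_\perp$ averages to zero. Using
(\ref{eq:c}), they give
\begin{equation}
\langle A^i\hG B^i\rangle_{\rm even}=\left[\kappa_b^2\left(-\frac{4x\bar x}{z^2}
+\frac{2(x-\bar x)}{z}+\frac{\cg^2}{d_\perp}\right)+\cg z^2M_bM_c\right]\hG\,.
\end{equation}
After inserting $\kappa_b^2=rt-z^2M_b^2$, the even part of the numerator in (\ref{eq:R}) is
$\hG$ times
\begin{equation}\label{eq:even}
rtE+z^2M_b^2(U-E)+\cg z^2M_b(M_c-M_b)\,,\qquad
E=\frac2z+\frac{\cg^2}{d_\perp}\,,\quad U=\frac{4y\bar x}{z^2}+\cg\,.
\end{equation}

The odd terms contribute only at first order in $q_\perp$, so we may set $y=x_0$ in them. They are
\begin{equation}
M\Big[2x\,\hG\slashed\kappa_b+2\bar x\,\slashed\kappa_c\hG
-z\,\gamma_i(\slashed\kappa_b\hG-\hG\slashed\kappa_c)\gamma_i\Big]\,.
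\end{equation}
The angular average replaces $\kappa_b/{\cal D}$ by $-2\kappa_b^2q_\perp/(d_\perp t^2)$. By
(\ref{eq:I}), the integration then amounts to $\kappa_b\to-rwq_\perp$ and
$\kappa_c\to-(rw+2z/h)q_\perp$, with an overall factor $I_2$. With (\ref{eq:cpm}), the result is
\begin{equation}\label{eq:odd}
-MI_2\left\{rw\big[S_++(\eta-\cg z)S_-\big]
+\frac{2z}{h}\sum_\pm\Big(\bar x_0\pm\frac{\cg z}{2}\Big)S_\pm\right\}.
\end{equation}
Equations (\ref{eq:even}) and (\ref{eq:odd}) establish the form (\ref{eq:form}).

From now on $z=x_0-x$ and $r=x/x_0$, and $y=x_0$ in $\cN$ and $U$. The integrals over $x$ that
we need are
\begin{equation}\label{eq:J}
\int_0^{x_0}dx\,\frac{\cN}{z^p}=\cG_bJ_p\,,\qquad
J_p=x_0^{1-p}\,\frac{\Gamma(1-p-2u)\,\Gamma(3-u-\ve)}{\Gamma(1-2u)\,\Gamma(3-p-u-\ve)}\,.
\end{equation}
The same residue calculation shows that the $b$-quark Wilson-line term proportional to
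$\delta(x-y)$ has the coefficient $-\int dx\,2rI_1/z$. Adding $\delta Z_b/2$, we get
\begin{equation}
V_b=\frac{1+u-\ve}{u}\left[\frac{2-u-\ve}{u}-(3-2\ve)(1-u)\right]\cG_b\,.
\end{equation}

The region $x>y$ follows by charge conjugation, under which $y-x_0$ and $S_-$ change sign. The
regularized kernels are therefore
\begin{equation}\label{eq:s}
\cK_i(\ve,u)=\cK_i^b+s_i\,\mir\,,\qquad s_0=s_+=1\,,\quad s_1=s_-=-1\,.
\end{equation}
With $\theta\equiv\theta(x_0-x)$, their $b$-quark parts are
\begin{subequations}\label{eq:kernels}
\begin{align}
\cK_0^b&=\theta\,\cN\left[\frac{1-\ve}{u}E+U\right]+V_b\,\delta(x-x_0)\,,\\
\cK_1^b&=\frac{\partial\cK_0^b}{\partial x_0}+\theta X\,,\qquad
X=\cN\left[\frac{2\cg}{h}+\frac{2rw}{z}\big((1-\ve)E+(1+u)U\big)\right],\\
\cK_+^b&=-\theta\,\cN\left[\frac{2hrw}{z^2}+\frac{4\bar x_0}{z}+2\cg\right],\\
\cK_-^b&=-\theta\,\cN\left[\frac{2hrw(\eta-\cg z)}{z^2}+\frac{4\bar x_0}{z}-2\cg\right].
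\end{align}
\end{subequations}
The derivative is taken at fixed $x$ and $m_b$, with $M_b=m_b/x_0$. The two terms of $X$ come
from the last term of (\ref{eq:even}) and from the expansion of $1/{\cal D}$.

\subsection{Operator renormalization}

We first show that the only pole of $\cK_i$ at $u=0$ is the ultraviolet one, for any $\ve$. Let
$\xi=x-x_0$. A distribution $f(x)|\xi|^{-2u}$ is regular at $u=0$ if the principal part of $f$
in $\xi$ is the same on both sides of $x_0$. At $u=0$, and in units of
$e^{\gamma_E\ve}/\Gamma(2-\ve)$, the principal parts for $\xi<0$ are
\begin{align}
\cK_+^b:\quad&-\frac{2hw}{\xi^2}\,,\qquad\qquad
\cK_-^b:\quad-\frac{2h\eta w}{\xi^2}+\frac{2h(2-\cg w)}{\xi}\,,\nn\\
X:\quad&-\frac{4hw}{\xi^3}-\frac{4\eta(1+w)}{\xi^2}-\frac{w(2\cg+\cg^2)-12+4\ve}{\xi}\,.
\end{align}
Each is unchanged by $\xi\to-\xi$, $\eta\to-\eta$ together with the sign $s_i$. So $\cK_\pm$
and the $X$ terms of $\cK_1$ have no pole.

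In $\cK_0^b$ we write the bracket as $(1+u-\ve)E/u+(U-E)$. The term $2/z$ of $E$ combines with
the Wilson-line part of $V_b$ into a plus distribution. Hence $\cK_0^b$ has only a simple pole,
and its residue does not depend on $m_b$. Next, $U-E=2h/z^2-2\eta/z+{\rm const}$. In the sum of
the two sides, and in the same units as above, this adds $2(1-\ve)\delta(\xi)$ to the residue.
The wave-function factors add $-2(3-2\ve)(1-\ve)\delta(\xi)/(2-\ve)$. Altogether,
\begin{equation}\label{eq:res}
\mathop{\rm Res}_{u=0}\cK_0=\frac{e^{\gamma_E\ve}}{\Gamma(1-\ve)}{\cal V}\,,\qquad
{\cal V}=\Big[\theta\,r^{1-\ve}E+\mir\Big]_++\frac{\cg^2/d_\perp-d_\perp}{2-\ve}\,\delta(x-x_0)\,.
\end{equation}
The residue of $\cK_1$ is the derivative of (\ref{eq:res}) with respect to $x_0$.

The massless chains can now be renormalized by the method of \cite{PMP,Broad,BB}. Put
$\beta_0=-2n_l/3$ and $\beta=\beta_0\alpha_s(\mu)/(4\pi)$. The bare value of $\beta$ is
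$\beta\ve/(\ve+\beta)$. Each insertion multiplies the propagator by this bare value times
\begin{equation}
\frac{{\cal B}(\ve)}{\ve}\left(\frac{\mu^2}{t}\right)^\ve,\qquad
{\cal B}(\ve)=\frac{6e^{\gamma_E\ve}\Gamma(1+\ve)\Gamma^2(2-\ve)}{\Gamma(4-2\ve)}=1+\frac53\ve+\cdots.
\end{equation}
The sum of all chains is thus
\begin{equation}\label{eq:chain}
\frac{C_F}{\beta_0}\sum_{L=1}^\infty\left(\frac{\beta}{\ve+\beta}\right)^L\frac{F_i(\ve,L\ve)}{L}\,,
\qquad F_i(\ve,u)=u\,{\cal B}^{u/\ve-1}\cK_i(\ve,u)\equiv\sum_{j,m\ge0}F_i^{jm}\ve^ju^m\,.
\end{equation}
From (\ref{eq:res}), we have $F_\pm(\ve,0)=0$ and
\begin{equation}\label{eq:Fe}
F_0(\ve,0)={\cal P}{\cal V}\,,\qquad F_1(\ve,0)={\cal P}\frac{\partial{\cal V}}{\partial x_0}\,,
\qquad F_i(0,u)=u\,e^{5u/3}\cK_i(0,u)\,,
\end{equation}
where
\begin{equation}
{\cal P}(\ve)=\frac{\Gamma(4-2\ve)}{6\Gamma(1+\ve)\Gamma(1-\ve)\Gamma^2(2-\ve)}
=1-\frac53\ve-\frac13\ve^2+\cdots.
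\end{equation}

For $m\ge1$, the sum $\sum_LL^{m-1}[\beta/(\ve+\beta)]^L$ is a polynomial in $\beta/\ve$ with
leading term $(m-1)!\,(\beta/\ve)^m$. These terms of (\ref{eq:chain}) are finite, and only $j=0$
survives at $\ve\to0$. The terms with $m=0$ sum to $F_i(\ve,0)\ln(1+\beta/\ve)$. Their poles do
not depend on the masses at fixed $x_0$, and are removed by the $\overline{\rm MS}$ counterterm
of the operator. The finite remainder is
\begin{equation}\label{eq:master}
K_i=K_i^{(0)}+C_F\sum_{n=1}^\infty\left(\frac{\alpha_s}{4\pi}\right)^n\beta_0^{n-1}K_i^{(n)}\,,\qquad
K_i^{(n)}=(n-1)!\,F_i^{0n}-\frac{(-1)^n}{n}F_i^{n0}\,.
\end{equation}
Equivalently, as a Borel integral,
\begin{equation}\label{eq:borel}
K_i=K_i^{(0)}+\frac{C_F}{\beta_0}\left\{\int_0^\infty\frac{du}{u}e^{-u/\beta}\big[F_i(0,u)-F_i^{00}\big]
+\int_0^\beta\frac{ds}{s}\big[F_i^{00}-F_i(-s,0)\big]\right\}.
\end{equation}

\subsection{Massive quark loops}

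For a loop of a quark of mass $m_q$, the factor ${\cal B}(\mu^2/t)^\ve/\ve$ is replaced by
\begin{equation}
\Pi_q(t)=6e^{\gamma_E\ve}\Gamma(\ve)\int_0^1d\alpha\,\alpha\bar\alpha
\left(\frac{\mu^2}{m_q^2+\alpha\bar\alpha t}\right)^\ve .
\end{equation}
We use its Mellin-Barnes representation (see \cite{FGR} for this technique),
\begin{align}
\Pi_q(t)-\Pi_q(0)&=\int_{-1<{\rm Re}\,s<0}\frac{ds}{2\pi i}\,{\cal H}(s)\left(\frac{\mu^2}{t}\right)^s,\nn\\
{\cal H}(s)&=6e^{\gamma_E\ve}\,\Gamma(s)\Gamma(\ve-s)\frac{\Gamma^2(2-s)}{\Gamma(4-2s)}
\left(\frac{\mu^2}{m_q^2}\right)^{\ve-s}.
\end{align}
Inserted into the loop, the factor $(\mu^2/t)^s$ produces $\cK_i(\ve,\ve+s)$. Convergence of the
loop integral requires the contour to pass to the right of the poles that come from
$t\to\infty$, and to the left of those that come from $t,z\to0$.

The poles of the first kind are at $u=0,-1,\dots$. Those of the second kind begin with the
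Coulomb pole at $u=-1/2$, which is due to the terms $1/z^2$. The term $1/z^3$ of $\cK_1$ gives
no infrared pole at $u=-1$, because it is odd in $\xi$. The contour is therefore equivalent to
the line ${\rm Re}\,s=-3/4$ plus the residue at $s=-\ve$. Including the counterterm of the
coupling, the two-loop term is
\begin{equation}
\left[\Pi_q(0)-\frac1\ve\right]\cK_i(\ve,\ve)+{\cal H}(-\ve)\,{\cal B}(\ve)F_i(\ve,0)
+\int_{{\rm Re}\,s=-3/4}\frac{ds}{2\pi i}\,{\cal H}(s)\,\cK_i(\ve,\ve+s)\,.
\end{equation}

The last integral is finite at $\ve=0$. With $L_q=\ln(\mu^2/m_q^2)$, the other terms are
expanded using
\begin{align}
\Pi_q(0)-\frac1\ve&=L_q+\frac\ve2(L_q^2+\zeta_2)+\cdots,\nn\\
{\cal H}(-\ve){\cal B}(\ve)&=-\frac{1}{2\ve^2}\exp\left[2L_q\ve+\Big(\frac{31}{9}+\zeta_2\Big)\ve^2+\cdots\right].
\end{align}
The poles are $-F_i^{00}/(2\ve^2)-F_i^{10}/(2\ve)$. They are the same as for a massless flavor,
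as the $\overline{\rm MS}$ scheme requires. The finite part is
\begin{align}\label{eq:massive}
K_i^{(2,q)}={}&L_qF_i^{01}-\left(\frac{L_q^2}{2}+\frac{31}{18}\right)F_i^{00}-\frac12F_i^{20}\nn\\
&-\int_{{\rm Re}\,s=-3/4}\frac{ds}{2\pi i}\,\frac{6\pi\,\Gamma^2(2-s)}{s\sin(\pi s)\,\Gamma(4-2s)}
\left(\frac{m_q^2}{\mu^2}\right)^s\cK_i(0,s)\,.
\end{align}

\subsection{Final results for the LCDAs}

The complete quark-loop part of the two-loop correction is
\begin{equation}\label{eq:two}
\delta K_i=-\frac23C_F\left(\frac{\alpha_s}{4\pi}\right)^2\Big[n_lK_i^{(2)}+K_i^{(2,c)}+K_i^{(2,b)}\Big]\,.
\end{equation}
Here the coupling and the LCDAs are defined with $n_l+2$ flavors. The leading terms in $n_l$ at
all orders are given by (\ref{eq:master}), and the ten LCDAs follow from Table \ref{tab:def}. We
now write out the ingredients. In the rest of the paper $\cg$, $E$, $U$, $\cG_Q$ and $J_p$ are
taken at $\ve=0$, and $t_0=M^2z^2/r$.

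Let $[f]_N$ be the distribution that acts on a test function after subtracting the first $N$
terms of its Taylor series at $x_0$; thus $[f]_1=[f]_+$. Set $N_1=3$ and $N_0=N_\pm=2$. A partial
fraction decomposition of (\ref{eq:kernels}) in $u$ gives, for ${\rm Re}\,u<1/2$,
\begin{align}\label{eq:final}
\cK_i(0,u)={}&\left[\theta\,r\left(\frac{\mu^2}{t_0}\right)^u
\left(\frac{a_0}{u}+\frac{a_1}{1+u}+\frac{a_2}{2+u}+a_3\right)+s_i\,\mir\right]_{N_i}\nn\\
&+\sum_{j<N_i}\frac{(-1)^j}{j!}\,\cM_{ij}(u)\,\delta^{(j)}(x-x_0)\,.
\end{align}
The functions $a_0,\dots,a_3$ are listed in Table \ref{tab:a}.

\begin{table}[t]
\caption{The coefficients in (\ref{eq:final}), with $E=2/z+\cg^2/2$ and $U=4x_0\bar x/z^2+\cg$.}
\label{tab:a}
\begin{ruledtabular}
\renewcommand{\arraystretch}{2.0}
\begin{tabular}{ccccc}
$i$ & $a_0$ & $a_1$ & $a_2$ & $a_3$\\ \hline
$0$ & $E$ & $U-E$ & $0$ & $0$\\
$1$ & $-\dfrac{E}{x_0}-\dfrac{2}{z^2}$ & $\dfrac{2(2x-1)}{z^2}+2\cg\Big(\dfrac rz+\dfrac1h\Big)$
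 & $\dfrac{2r}{z}(U-E)$ & $\Big(\dfrac1{x_0}-\dfrac2z\Big)U$\\
$+$ & $0$ & $-\dfrac{2h}{z^2}-2\cg$ & $\dfrac{2hr}{z^2}$ & $0$\\
$-$ & $0$ & $-a_2-\dfrac{4\bar x_0}{z}+2\cg$ & $\dfrac{2hr(\eta-\cg z)}{z^2}$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The coefficients of the delta functions are the moments
\begin{equation}
\cM_{ij}(u)=\int_0^1dx\,(x-x_0)^j\,\cK_i(0,u)=\cG_b\,\rho_{ij}(u)+(-1)^js_i\,\mir\,.
\end{equation}
They follow from (\ref{eq:kernels}) and (\ref{eq:J}) by writing $r=1-z/x_0$. With
$g=\cg+\cg^2/(2u)$ and $\tau=(1-2u)/(3-u)$, we find
\begin{subequations}\label{eq:rho}
\begin{align}
\rho_{00}&=x_0g+3u+1-\frac5u+\frac{2\bar x_0(4-u^2)}{u(1+2u)}\,,\\
\rho_{01}&=2x_0\Big(\frac\eta u-1-x_0\Big)-x_0^2\,g\tau\,,\\
\rho_{+0}&=\frac{4\bar x_0(2-u)}{1+2u}-2\cg x_0\,,\qquad
\rho_{+1}=h\Big(2-\frac1u\Big)+2\cg x_0^2\tau\,,\\
\rho_{-0}&=h\,\rho_{10}=\frac{4\bar x_0(2-u)(x_0+u)}{u(1+2u)}-\frac{h\cg}{u}+2\cg x_0\,,\label{eq:rot}\\
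\rho_{-1}&=h\Big(2-\frac\eta u-\frac{2\cg x_0}{3-u}\Big)-2\cg x_0^2\tau\,,\\
\rho_{11}&=\frac{\rho_{-1}}{h}+\rho_T\,,\qquad
\rho_T=x_0g\,\frac{1+u}{3-u}-\frac{6x_0}{u}-3(1-u)-\frac{2\bar x_0(2-u)}{1+2u}\,,\\
\rho_{12}&=\frac{4x_0[1-u-x_0(3+3u+u^2)]}{u(3-u)}
+\frac{2x_0^2\tau}{4-u}\left[\frac{\cg(1-u)}{\bar x_0}-\cg u-\frac{\cg^2(1+u)}{2u}\right].
\end{align}
\end{subequations}

In particular, the ratios $f_H/f_H^{(0)}$ are generated by the following functions:
$\cM_{00}$ for the three S-waves; $\cM_{00}+\cM_{+0}$ for $1A_\perp$ and $3A_\parallel$;
$\cM_{00}+\cM_{-0}/\eta$ for $1A_\parallel$, $S$ and $3A_\perp$; and $\cG_b\rho_T+\mir$ for
$T_\parallel$ and $T_\perp$.

At two loops, with $\ell=\ln(\mu^2/t_0)+5/3$, equation (\ref{eq:master}) reads
\begin{align}\label{eq:K2}
K_i^{(2)}={}&\left[\theta\,r\left(a_0\frac{\ell^2}{2}+a_1(\ell-1)+a_2\frac{2\ell-1}{4}+a_3\ell\right)
+s_i\,\mir\right]_{N_i}\nn\\
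&+\sum_{j<N_i}\frac{(-1)^j}{j!}\,\cM^{(2)}_{ij}\,\delta^{(j)}(x-x_0)-\frac12F_i^{20}\,.
\end{align}
If $\rho^{[n]}$ is the coefficient of $u^n$ in $\rho$, and ${\cal L}_b=L_b+19/6$, then
\begin{equation}
\cM_{ij}^{(2)}=\frac12\left[\rho_{ij}^{[1]}+{\cal L}_b\,\rho_{ij}^{[0]}
+\Big(\frac{{\cal L}_b^2}{2}+2\zeta_2+\frac58\Big)\rho_{ij}^{[-1]}\right]+(-1)^js_i\,\mir\,.
\end{equation}
The last term of (\ref{eq:K2}) is given by $F_\pm^{20}=0$,
$F_1^{20}=\partial F_0^{20}/\partial x_0$ and
\begin{align}
F_0^{20}={}&\left[\theta\,r\left\{E\Big(\frac12\ln^2r+\frac53\ln r-\frac13\Big)
-b_1\Big(\ln r+\frac53\Big)+b_2\right\}+\mir\right]_+\nn\\
&+b_3\,\delta(x-x_0)\,.
\end{align}
Here $(b_1,b_2,b_3)=(-2,0,0)$ for $\Gamma=1$ and for $\gamma_5$ in the NDR scheme. It is
$(6,8,-2/3)$ for $\gamma_5$ in the HV scheme, and $(0,2,3/4)$ for both transverse structures.

Away from $x_0$ the results simplify further. For $x<x_0$, the effect of the mass of the loop
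quark is
\begin{equation}
K_i^{(2,q)}-K_i^{(2)}=r\int_{t_0}^\infty\frac{dt}{t}\,\pi_q(t)
\Big(a_0+a_1\frac{t_0}{t}+a_2\frac{t_0^2}{t^2}\Big)+r\,a_3\,\pi_q(t_0)\,,
\end{equation}
where $\pi_q(t)=-6\int_0^1d\alpha\,\alpha\bar\alpha\ln[1+m_q^2/(\alpha\bar\alpha t)]$ is the
difference between the massive and the massless insertion.

Moreover, at fixed $x\ne x_0$, the Borel transform has no singularity at positive $u$. For
$\beta>0$ and $\lambda\equiv1/\beta-\ell>0$, the integral (\ref{eq:borel}) gives, for $x<x_0$,
\begin{align}\label{eq:resum}
K_i=\frac{C_F}{\beta_0}\Bigg\{&r\left[-a_0\ln(\beta\lambda)+a_1e^{\lambda}{\rm E}_1(\lambda)
+a_2e^{2\lambda}{\rm E}_1(2\lambda)+\frac{a_3}{\lambda}\right]\nn\\
&+\int_0^\beta\frac{ds}{s}\big[F_i^{00}-F_i(-s,0)\big]\Bigg\}\,,
\end{align}
with ${\rm E}_1$ the exponential integral. The region $x>x_0$ follows from (\ref{eq:s}). Since
$1/\lambda$ is the value of $\beta$ at the squared scale $e^{-5/3}t_0$, the coupling in the tail
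of the LCDA is controlled by $t_0=M^2(x_0-x)^2x_0/x$. This scale is large near the endpoint
and goes to zero at the peak.

\subsection{Comparison with known results}

The term $n=1$ of (\ref{eq:master}) reproduces the NLO results of \cite{XY}, both for the ten
functions at $x\ne x_0$ and for the ten decay constants. For example, in the NDR scheme and for
$x<x_0$,
\begin{equation}
\Phi_P^{(1)}=2r\Big(1+\frac1z\Big)\Big(\ln\frac{\mu^2}{M^2z^2}-1\Big)+\frac{4x\bar x}{z^2}\,.
\end{equation}

Differentiating (\ref{eq:borel}) gives
$dK_i/d\ln\mu^2=\alpha_sC_FF_i(-\beta,0)/(4\pi)$. For $\Gamma=1$, the function $F_0(-\beta,0)$ is
the large-$n_l$ ERBL kernel of \cite{GK,Mik}.

The moments $\rho_{10}$ and $\rho_{-0}$ come from different terms of (\ref{eq:R}), and their
relation (\ref{eq:rot}) was not imposed. It states that $\int dx\,\Phi_T=0$ for every $u$. This
is required by rotational invariance, since a local current cannot create a state of spin 2.

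Finally, we compare with the direct two-loop calculation of \cite{KOPS}. For $m_b=m_c=m$ and in
the NDR scheme, the decay constants are generated by $\cG\,\rho(u)$ with the functions in Table
\ref{tab:check}. In the scalar case, the equation of motion relates our vector current to the
scalar current through the difference of the bare masses. By (\ref{eq:Z}), this adds
$2u\,\delta m/m=12(1-u)\cG$ in the limit of equal masses, and we have subtracted that term.

For $\mu=m_q=m$, the last term of (\ref{eq:massive}) becomes
\begin{equation}
-\int\frac{ds}{2\pi i}\frac{\pi^2R(s)}{\sin^2\pi s}=-\sum_{n\ge1}R'(-n)\,,\qquad
R(s)=\frac{3\rho(s)}{(2-s)(3-2s)(1-2s)}\,,
\end{equation}
which is summed by partial fractions. All eight entries in Table \ref{tab:check} agree with
Eqs.~(11) and (13) of \cite{KOPS}.

\begin{table}[t]
\caption{Equal-mass limits. The last two columns are $-K^{(2)}/12$ and $-K^{(2,q)}/12$ for the
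decay constants at $\mu=m_q=m$, i.e.\ the coefficients of $C_FT_F(\alpha_s/\pi)^2$ with $T_F=1/2$.}
\label{tab:check}
\begin{ruledtabular}
\begin{tabular}{cccc}
$H$ & $(1+2u)\,\rho(u)$ & massless loop & massive loop\\ \hline
$V_\parallel$ & $-4(1-u)(4+3u)$ & $11/18$ & $22/9-2\pi^2/9$\\
$P$ & $-12(1-u-u^2)$ & $1/12$ & $43/12-\pi^2/3$\\
$3A_\parallel$ & $-4(2-3u^2)$ & $7/18$ & $20/9-2\pi^2/9$\\
$S$ & $-4(1-3u)(1+u)$ & $-5/36$ & $121/36-\pi^2/3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The inverse moments of the LCDAs}

Leading-order hard kernels usually involve the moment
$\langle1/x\rangle_H=\int_0^1dx\,\hat\phi_H(x)/x$. Let $\bar\cN$ and $\bar J_p$ be the mirror
images of $\cN$ and $J_p$. Then all ten inverse moments reduce to the integrals
\begin{equation}
\int_0^{x_0}\frac{dx}{x}\frac{\cN}{z^p}=\frac{2-p-u}{(1+u)x_0}\,\cG_bJ_p\,,\qquad
\int_{x_0}^1\frac{dx}{x}\frac{\bar\cN}{(x-x_0)^p}=\cG_c\tilde J_p\,,
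\end{equation}
where $\tilde J_0=\bar x_0\,{}_2F_1(1,2+u;3-u;\bar x_0)$ and
$x_0\tilde J_p+\tilde J_{p-1}=\bar J_p$.

For the S-waves, the quantity $x_0\langle1/x\rangle_H-1$ is obtained from (\ref{eq:master}) and
(\ref{eq:massive}) by integrating the kernels with $x_0/x-1$. This turns $\cK_0(0,u)$ into
\begin{align}
Y(u)={}&\frac{\cG_b}{1+u}\left[2(2-u)\Big(\frac{x_0}{u}+1+x_0\Big)+x_0g(1-2u)\right]\nn\\
&+\cG_c\left[\bar x_0\Big(\frac{2(2-u)}{u}-g\Big)-\Big(\frac2u-x_0g\Big)\tilde J_0\right].
\end{align}

As an example, take $m_b=m_c=\mu$ and the NDR scheme, and write $l=\ln2$. The expansions in $u$
and $\ve$ require only
\begin{align}
\int_0^1d\alpha\,\frac{\alpha^u\bar\alpha^{-2u}}{2-\alpha}&=l+\frac{\zeta_2+l^2}{2}\,u
+\Big(\frac58\zeta_3+\frac52\zeta_2l+\frac{l^3}{6}\Big)u^2+\cdots,\nn\\
\int_0^1d\alpha\,\frac{\alpha^{-\ve}}{2-\alpha}&=\sum_{j\ge0}{\rm Li}_{j+1}(1/2)\,\ve^j\,.
\end{align}
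For massless loops, the result is
\begin{equation}
\frac12\left\langle\frac1x\right\rangle_H=1+\frac{\alpha_sC_F}{4\pi}\Big[Y_H^{(1)}+\beta\,Y_H^{(2)}+\cdots\Big]\,.
\end{equation}
The NLO coefficients are $Y^{(1)}_P=6+2l-2\zeta_2$, $Y^{(1)}_{V_\parallel}=8-2l-2\zeta_2$ and
$Y^{(1)}_{V_\perp}=8+4l-4\zeta_2$, in agreement with \cite{WXYZ}. The two-loop coefficients are
\begin{subequations}
\begin{align}
Y^{(2)}_{P,V_\parallel}&=\frac{305}{24}-\frac{31}{9}l-\frac{l^2}{3}-\frac{l^3}{6}+5\zeta_2
-\frac{11}{2}\zeta_2l-\frac38\zeta_3\pm\Big(\zeta_2+l^2+\frac43l-\frac{19}{6}\Big)\,,\\
Y^{(2)}_{V_\perp}&=\frac{337}{18}-\frac{41}{9}l+\frac{l^2}{3}-\frac{l^3}{3}+5\zeta_2-11\zeta_2l-\frac34\zeta_3\,,
\end{align}
\end{subequations}
where the upper sign refers to $P$. For $P$, $V_\parallel$ and $V_\perp$, these give
$Y^{(1)}\simeq4.10,\ 3.32,\ 4.19$ and $Y^{(2)}\simeq11.49,\ 11.73,\ 10.39$.

A common estimate of the full correction is to replace $\beta_0$ by $11-2n_l/3$ \cite{BG}. With
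this replacement, the two-loop term for $V_\parallel$ is about $0.9$ times the NLO term for
$\alpha_s=0.35$ and $n_l=3$. It is about $0.5$ times the NLO term for $\alpha_s=0.22$ and $n_l=4$.

\subsection{The leading renormalon}

The first singularity of (\ref{eq:final}) at positive $u$ is the pole of $\cG_Q$ at $u=1/2$. Its
residue is supported at $x=x_0$. The same pole makes the pole masses ambiguous, by an amount
$\Delta m$ that is equal for both flavors. By (\ref{eq:Z}), the ambiguity of any moment is
obtained by setting $u=1/2$ and replacing $\cG_Q$ by $\Delta m/(6m_Q)$.

For the S-waves, (\ref{eq:rho}) gives $\rho_{01}=2x_0(1-5x_0)$ at $u=1/2$. Since $J_p$ vanishes
there for $p\le-1$, we also have $\rho_{02}=2hx_0$ and $\rho_{0j}=0$ for $j\ge3$. The zeroth
moment drops out of the normalized LCDA. The ambiguity of the perturbative series is therefore
the same for all three S-wave LCDAs,
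\begin{equation}\label{eq:amb}
\Delta\hat\phi=\frac{\Delta m}{M}\left[-\frac{5\eta}{3}\,\delta'(x-x_0)+\frac h3\,\delta''(x-x_0)\right].
\end{equation}

On the other hand, the tree-level LCDAs including the correction of order $v^2$ are \cite{WXYZ}
\begin{equation}\label{eq:v2}
\hat\phi=\delta(x-x_0)-\frac{\langle{\bf q}^2\rangle}{M^2}
\left[\frac{4\eta}{3h}\,\delta'(x-x_0)-\frac16\,\delta''(x-x_0)\right].
\end{equation}
The ratio of NRQCD matrix elements $\langle{\bf q}^2\rangle$ obeys the Gremm-Kapustin relation
$\langle{\bf q}^2\rangle=hM(m_H-M)$ \cite{GrK}. At fixed meson mass, the shift
$m_Q\to m_Q+\Delta m$ changes $x_0$ by $\eta\Delta m/M$ and $\langle{\bf q}^2\rangle/M^2$ by
$-2h\Delta m/M$. The resulting change of (\ref{eq:v2}) is
\begin{equation}
\frac{\Delta m}{M}\left[\Big(-\eta+\frac{8\eta}{3}\Big)\delta'(x-x_0)-\frac h3\,\delta''(x-x_0)\right],
\end{equation}
which cancels (\ref{eq:amb}). The normalized S-wave LCDAs are thus free of the $u=1/2$ renormalon
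at leading order in $1/n_l$, for any ratio of the masses. This extends to the $x$ dependence the
cancellation found in \cite{BC,BodC} for the electromagnetic decays of quarkonia.

\section{Discussions and Summary\label{sect:sum}}

We have extended the NRQCD matching of the ten twist-2 LCDAs of the S-wave and P-wave $B_c$
mesons beyond NLO. The complete quark-loop part of the two-loop correction is given by
(\ref{eq:massive}), (\ref{eq:two}) and (\ref{eq:K2}). The leading terms in $n_l$ at every order
are given by (\ref{eq:master}) and (\ref{eq:final}), and are summed away from the peak by
(\ref{eq:resum}). The results hold for arbitrary quark masses and in both schemes for $\gamma_5$.

For equal masses, the formulas apply to charmonia and bottomonia. In that case the states with
even charge conjugation also receive annihilation contributions, which do not exist for $B_c$
and are not included here.

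The renormalon analysis has a practical consequence. In the pole scheme, the radiative correction
to the S-wave LCDAs contains a factorially growing part, which is compensated by the
relativistic correction and by the shift of the peak. The two-loop terms should therefore be used
together with (\ref{eq:v2}), with the masses and $\langle{\bf q}^2\rangle$ determined at the same
order.

Our result is not the full two-loop correction. The terms proportional to $C_F^2$ and $C_FC_A$,
which contain the anomalous dimensions of the NRQCD operators, remain to be calculated, and the
replacement $\beta_0\to11-2n_l/3$ only estimates them. We have also not studied the cancellation
of the renormalon for the P-waves, which needs their relativistic corrections. Since
(\ref{eq:R}) is exact in the relative momentum, it can serve as the starting point for the
quark-loop corrections at higher orders in $v$.

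\end{document}
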